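\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{remark}{section}

\title{The approximability of the complex structured singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown to be NP-hard to approximate the purely complex structured singular value $\mu$ within any constant factor. Under the randomised exponential time hypothesis, the best factor attainable in polynomial time for structures with $n$ blocks is determined: it is $\sqrt n$, up to a logarithm. For scalar blocks, an approximation within a factor $\al$ can be found in time exponential in $n/\al^2$, and under the same hypothesis this exponent is optimal up to logarithmic factors.
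\end{abstract}
\maketitle
\footnotetext{\textit{Math. Subject Classifications}: 93D09 (primary), 68Q17, 32U05 (secondary)}

\section{Introduction} \label{intro}
A \emph{block structure} with $n$ blocks is a space $\bD$ consisting of all $N\times N$ matrices of the form
\[
\Delta=\diag(z_1I_{r_1},\dots,z_kI_{r_k},\Delta_{k+1},\dots,\Delta_n),
\]
where $z_1,\dots,z_k\in\C$ and the \emph{full blocks} $\Delta_{k+1},\dots,\Delta_n$ are arbitrary complex square matrices of prescribed sizes. The \emph{structured singular value} of $M\in\C^{N\times N}$ is
\begin{equation} \label{defmu}
\mu(M)=\max\{\rho(M\Delta):\Delta\in\bD,\ \|\Delta\|\le1\},
\end{equation}
where $\rho$ is the spectral radius. Thus $1/\mu(M)$ is the least norm of a $\Delta\in\bD$ for which $I-M\Delta$ is singular. In robust control it measures the margin of stability of a system \cite{doyle,PD}; see also Section \ref{conclud}. We treat three questions. Can $\mu$ be approximated within a constant factor in polynomial time? If not, what is the best factor? And how much accuracy can be bought with more time?

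In Section \ref{sampling} we show that the plurisubharmonicity of $\log\rho$ yields a randomised polynomial-time approximation within a factor $O(\sqrt{n\log n})$. For \emph{scalar} structures, those with $k=n$, simple random sampling gives any factor $\al\ge4$ after about $\exp(O(n/\al^2))$ trials. In Section \ref{np} we answer the first question: approximation within any constant factor is NP-hard. Section \ref{optimal} contains the main result, Theorem \ref{main}, according to which random sampling is essentially the best that can be done. Under the hypothesis (ETH) stated below, the least factor attainable in randomised polynomial time lies between
\[
\frac{\sqrt n}{(\log n)^{1+\ep}}\qquad\text{and}\qquad C\sqrt{n\log n}
\]
for every $\ep>0$, and the exponent $n/\al^2$ can be lowered by at most a factor $(\log n)^{1+\ep}$. The lower bounds use repeated scalar blocks, that is, blocks with $r_j>1$.

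For $N=2$ the function $\mu$ is understood through complex geometry. If $\bD$ consists of the diagonal matrices, then $\mu(M)<1$ if and only if $(m_{11},m_{22},\det M)$ lies in the tetrablock \cite{awy,young}. The multiples of the identity lead in the same way to the symmetrised bidisc \cite{AY}. These domains and their relatives have been studied intensively \cite{EKZ,zap,edig}, in part with the hope of finding usable criteria for larger structures. For large $N$, the exact computation of $\mu$ was shown to be NP-hard by Braatz, Young, Doyle and Morari \cite{BYDM} when real parameters are allowed, and by Toker and \"Ozbay \cite{TO} in the purely complex case. Fu proved that the real version is also hard to approximate \cite{fu97}, and posed the approximation of the complex version as an open problem \cite{fu99}; see also the survey \cite{BT}. The standard convex upper bound, obtained by scaling, exceeds $\mu$ by at most a factor $O(n)$ when no block is repeated \cite{meg}, and Treil showed that the ratio is unbounded \cite{treil}. His theorem concerns one particular bound. The results below apply to every efficiently computable one.

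We write $\D$ for the open unit disc, $\T$ for the unit circle and, for $z\in\C^k$,
\[
\Delta(z)=\diag(z_1I_{r_1},\dots,z_kI_{r_k}).
\]
The input of an algorithm is a structure and a matrix $M$ with Gaussian rational entries. The algorithm \emph{approximates $\mu$ within a factor $\al$} if it returns a number $\nu$ such that $\mu(M)\le\nu\le\al\mu(M)$. A randomised algorithm must do so with probability at least $\frac23$. We shall often use Vesentini's theorem \cite{ves} that $\log\rho(F)$ is plurisubharmonic for every analytic matrix function $F$.

The randomised exponential time hypothesis is the following statement.
\begin{itemize}
\item[(ETH)] There is $c>0$ such that no randomised algorithm decides the satisfiability of 3-CNF formulae with $m$ clauses in time $O(2^{cm})$.
\end{itemize}
By the sparsification lemma \cite{IPZ} it is immaterial whether $m$ counts clauses or variables.

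In Section \ref{np}, and only there, we need two forms of the PCP theorem. A \emph{constraint system of arity $a$} consists of a set of unknowns, a finite alphabet $\Lambda$ and a family of constraints. Each constraint names $a$ distinct unknowns and lists the $a$-tuples of values that it accepts.
\begin{theorem} \label{pcp}
In each of the following cases it is NP-hard to distinguish satisfiable constraint systems from those in which no assignment satisfies more than a fraction $\sigma$ of the constraints.
\begin{enumerate}
\item $\sigma>0$ is any constant, $a=2$, and both $|\Lambda|$ and the number of constraints naming any one unknown are bounded in terms of $\sigma$.
\item $\sigma=\exp(-(\log t)^\gamma)$, where $t$ is the size of the system and $\gamma<1$ is any constant, and $a$ depends only on $\gamma$.
\end{enumerate}
\end{theorem}
For (1) see \cite{ALMSS,raz,feige}, and for (2) see \cite{DFKRS}.

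\section{Approximation by random sampling} \label{sampling}
\begin{theorem} \label{alg}
\begin{enumerate}
\item For scalar structures and any integer $\al\ge4$, a randomised algorithm approximates $\mu$ within a factor $\al$ in time $\exp(45n/\al^2)$ times a polynomial in the length of the input. In particular the factor $O(\sqrt{n/\log n})$ is attainable in polynomial time.
\item For arbitrary structures, a randomised polynomial-time algorithm approximates $\mu$ within a factor $O(\sqrt{n\log n})$.
\end{enumerate}
\end{theorem}
The factor $\sqrt{n/\log n}$ is familiar from sampling methods for norms and cubic forms \cite{KN}. Here plurisubharmonicity takes the place of convexity.

\begin{lemma} \label{poisson}
Let $0<t\le\frac34$ and let $u$ be plurisubharmonic on $\C^k$, with $u\le0$ on $\T^k$. Suppose that $u(a)\ge\log t$ for some $a$ with $\|a\|_\infty\le t$. Then the set
\[
S=\{z\in\T^k:u(z)\ge\log(2t/3)\}
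\]
has normalised Haar measure at least $e^{-5kt^2}/(9\log^2(2/t))$.
\end{lemma}
\begin{proof}
Let $\omega$ be the product of the harmonic measures on $\T$ of the points $a_j$. Then
\[
\log t\le\int u\,d\omega\le(1-\omega(S))\log(2t/3),
\]
and so
\[
\omega(S)\ge\frac{\log(3/2)}{\log(3/(2t))}\ge\frac1{3\log(2/t)}.
\]
The square of the $L^2$ norm of the density of $\omega$ is
\[
\prod_j\frac{1+|a_j|^2}{1-|a_j|^2}\le e^{5kt^2}.
\]
The Cauchy--Schwarz inequality gives the result.
\end{proof}

To deal with full blocks we use the usual scaled bound. For a structure consisting of full blocks only, let $E_j$ be the orthogonal projection onto the $j$th block and put
\[
\hat\mu(G)=\inf\Big\{\|DGD^{-1}\|:D=\sum d_jE_j,\ d_j>0\Big\}.
\]
Then $\mu\le\hat\mu$, and $\hat\mu$ can be compared with a given threshold, to within a constant factor, in polynomial time by semidefinite programming \cite{BEFB}. The next estimate is an instance of standard Gaussian rounding; compare \cite{LSTZ}.
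\begin{lemma} \label{round}
For a structure with at most $n$ blocks, all full, $\hat\mu\le\beta\mu$, where $\beta=(24n\log 8n)^{1/2}$.
\end{lemma}
\begin{proof}
Let $0<L<\hat\mu(G)$. There is a positive semidefinite $X$ of trace $1$ such that
\begin{equation} \label{state}
\tr(E_jGXG^*)\ge L^2\tr(E_jX)\quad\text{for all }j.
\end{equation}
For otherwise the compact convex set of vectors $(\tr E_j(GXG^*-L^2X))_j$ could be strictly separated from the non-negative orthant. This would give $d_j>0$ with $G^*D^2G<L^2D^2$, contrary to the choice of $L$.

If $g$ is a centred complex Gaussian vector with $\mathbf E\|g\|^2=1$, then diagonalisation of its covariance shows that $\mathbf Ee^{\|g\|^2/2}\le2$ and $\mathbf Ee^{-\tau\|g\|^2}\le1/\tau$ for $\tau>0$. Hence each of the events $\|g\|^2>2\log 8n$ and $\|g\|^2<1/(12n)$ has probability at most $1/(4n)$. Let $x$ be Gaussian with covariance $X$, and apply this observation to the normalisations of the vectors $E_jx$ and $E_jGx$. By (\ref{state}), with positive probability $x\ne0$ and
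\[
L\|E_jx\|\le\beta\|E_jGx\|\quad\text{for all }j.
\]
Then $x=\Delta Gx$ for some $\Delta\in\bD$ of norm at most $\beta/L$, and so $\mu(G)\ge L/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We may assume that $M$ has Gaussian integer entries. Write $\mu=\mu(M)$. If $\mu=0$ then both of the algorithms below return $0$, so suppose that $\mu>0$. Then $\det(I-M\Delta)$, as a polynomial in the free entries of $\Delta$, has a non-zero homogeneous part of some degree $j\ge1$. Its coefficients are Gaussian integers, so its modulus is at least $1$ at some point of the closed unit polydisc. At that point $\|\Delta\|\le N$, and the modulus is at most $\binom Nj(N\mu)^j$. Hence
\begin{equation} \label{floor}
\mu\ge N^{-2}.
\end{equation}
The spectral radius is locally H\"older continuous with exponent $1/N$, and can be computed to $d$ digits in time polynomial in $d$ and the length of the input. It is therefore enough to generate polynomially many digits of the random points used below.

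(1) Let $z^*$ be a maximiser in (\ref{defmu}). Apply Lemma \ref{poisson} with
\[
u(z)=\log\frac{\rho(M\Delta(z))}{\mu},\qquad t=\frac3\al,\qquad a=tz^*.
\]
Among $O(e^{45n/\al^2}\log^2\al)$ independent uniform points of $\T^n$ there is, with probability at least $\frac23$, one at which $\rho(M\Delta(z))\ge2\mu/\al$. Compute a non-negative lower estimate $\rho'$ of the largest sampled value, with error at most $1/(\al N^2)$, and return $\al\rho'$. By (\ref{floor}), $\mu\le\al\rho'\le\al\mu$.

(2) Partition $M=[M_{ij}]_{i,j=1}^2$ according to the scalar and the full blocks, and let
\[
G(Z)=M_{22}+M_{21}Z(I-M_{11}Z)^{-1}M_{12}.
\]
When $I-M_{11}Z$ is invertible, $I-M(Z\oplus\Delta')$ is singular if and only if $I-G(Z)\Delta'$ is singular. For $R>0$ consider the following test. Choose $z\in\T^k$ uniformly, put $Z=R\Delta(z)$, and accept if
\[
\rho(M_{11}Z)\ge\tfrac12,\quad\text{or failing that, if}\quad\hat\mu(G(Z))\ge4\beta/R.
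\]
Even if these comparisons are made with a tolerance of a factor $2$, acceptance implies that $\mu\ge1/(4R)$, by Lemma \ref{round}.

Now suppose that $8\beta/\mu\le R\le16\beta/\mu$. We claim that the test accepts with probability at least the reciprocal of a polynomial in the length of the input. Let $\Delta(z^*)\oplus\Delta'$ be a maximiser in (\ref{defmu}). Apply Lemma \ref{poisson} with
\[
u(z)=\log\frac{\rho(M(\Delta(z)\oplus t\Delta'))}{\mu},\qquad t=\frac1{2\sqrt n},\qquad a=tz^*.
\]
For $z$ in a set $S$ of measure at least $c/\log^2(2n)$, the matrix $M(\Delta(z)\oplus t\Delta')$ has an eigenvalue $1/\zeta_0$ with $|\zeta_0|\le3/(2t\mu)\le R/2$.

Fix $z\in S$. If $\rho(RM_{11}\Delta(z))\ge\frac12$ then the test accepts at $e^{i\theta}z$ for every $\theta$. Otherwise $|\det(I-\zeta M_{11}\Delta(z))|\ge2^{-N}$ for $|\zeta|\le R$. The function
\[
v(\zeta)=\log\frac{\rho(G(\zeta\Delta(z))\Delta')}{\mu}
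\]
is then subharmonic near this disc. By Cramer's rule and (\ref{floor}), it is bounded above there by a polynomial $H\ge1$ in the length of the input. Moreover
\[
v(\zeta_0)\ge\log\frac1{|\zeta_0|t\mu}\ge\log\tfrac23.
\]
Hence $v\ge\log\frac12$ on a subset of the circle $|\zeta|=R$ whose harmonic measure at $\zeta_0$ is at least $\log(4/3)/(H+1)$. Its normalised length is at least a third of this number. On that subset
\[
\hat\mu(G(\zeta\Delta(z)))\ge\mu/2\ge4\beta/R.
\]
Thus the test accepts at $e^{i\theta}z$ for an inverse polynomial proportion of angles $\theta$. The claim follows from the rotation invariance of Haar measure.

Repeat the test polynomially many times for each power $R$ of $2$ between $1/\|M\|$ and $16\beta N^2$. If $R_0$ is the least value accepted, return $16\beta/R_0$; if none is accepted, return $0$. With probability at least $\frac23$ we have $1/(4\mu)\le R_0\le16\beta/\mu$, and then the output lies between $\mu$ and $64\beta\mu$.
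\end{proof}

\section{No constant factor is attainable} \label{np}
\begin{theorem} \label{nphard}
Consider scalar structures and matrices with entries $0,\pm1$.
\begin{enumerate}
\item For every $\al\ge1$ there is an integer $r$ such that it is NP-hard to approximate $\mu$ within a factor $\al$, even when every block has size at most $r$.
\item For every $\ep>0$ it is NP-hard to approximate $\mu$ within a factor $\exp((\log N)^{1-\ep})$.
\end{enumerate}
\end{theorem}
Both here and in Section \ref{optimal} we obtain matrices from polynomials, by a variant of Valiant's determinantal representation \cite{val}. Define \emph{homogeneous formulae} as follows. Each of $\pm z_1,\dots,\pm z_n$ is a homogeneous formula of degree $1$. The product of two homogeneous formulae is one, and so is their sum if their degrees agree. The \emph{size} of a formula is the number of occurrences of variables in it. An empty sum of degree $d$ is to be read as $z_1^d-z_1^d$.

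\begin{lemma} \label{formula}
Given a homogeneous formula $P$ in $n$ variables, of degree $d$ and size $S$, one can construct in polynomial time a scalar structure with $n$ blocks and a matrix $M$ of order $S+n$, with entries $0,\pm1$, such that
\[
\mu(M)=\max_{z\in\overline\D^n}|P(z)|^{1/d}.
\]
The size of the $j$th block exceeds by $1$ the number of occurrences of $z_j$.
\end{lemma}
\begin{proof}
Represent $\pm z_j$ by a directed edge bearing this label, products by series connection and sums by parallel connection. The result is an acyclic graph with $S$ edges, a source and a sink. The sum, over all paths from source to sink, of the products of the labels is $P$. Identify the source and the sink to a single vertex $o$, and let $A(z)$ be the weighted adjacency matrix of the new graph. Deletion of $o$ leaves a nilpotent matrix, and on taking the Schur complement we find that
\[
\det(I-A(z))=1-P(z).
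\]
Index the rows and columns of $M$ by the edges. Let $M_{ef}$ be the sign in the label of $f$ if $e$ ends where $f$ begins, and $0$ otherwise. Assign each edge to the block of its variable. Then $M\Delta(z)=BC$ and $A(z)=CB$, where $B$ records the terminal vertex of each edge and $C$ records the initial vertex and the label. Hence $\det(I-M\Delta(z))=1-P(z)$. By homogeneity, $\rho(M\Delta(z))=|P(z)|^{1/d}$. Finally, add a zero row and column to each block, so that no block is empty.
\end{proof}

Suppose that a vector $c_\la\in\{\pm1\}^b$ has been assigned to each letter $\la$ of an alphabet $\Lambda$. We write
\begin{equation} \label{defL}
L_\la(w)=\frac1b\sum_{j=1}^b(c_\la)_jw_j,\qquad w\in\C^b.
\end{equation}
Then $|L_\la|\le1$ on $\overline\D^b$, $L_\la(c_\la)=1$, and $bL_\la$ is a homogeneous formula of size $b$.

\begin{proof}[Proof of Theorem \ref{nphard}]
We use Fourier decoding in the manner of \cite{hastad}. Take a constraint system of arity $a$ with $T$ constraints. Let $b$ be the least power of $2$ with $b\ge|\Lambda|$, and let the $c_\la$ be distinct rows of the Walsh--Hadamard matrix of order $b$. By Bessel's inequality,
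\begin{equation} \label{bessel}
\sum_\la|L_\la(w)|^2\le1\quad\text{for }w\in\overline\D^b.
\end{equation}
Introduce a vector of variables $z_x\in\C^b$ for each unknown $x$, and put
\[
P(z)=\sum\ \sum\ \prod_{i=1}^a\big(bL_{\la_i}(z_{x_i})\big)^2.
\]
Here the outer sum is over the constraints, $x_1,\dots,x_a$ are the unknowns named by a constraint, and the inner sum is over the tuples $(\la_1,\dots,\la_a)$ that it accepts.

If the assignment $x\mapsto\la_x$ satisfies every constraint, then $P=Tb^{2a}$ at the point $z_x=c_{\la_x}$. Conversely, let $z$ be any point of the closed polydisc. By (\ref{bessel}) we may give the unknowns independent random values in such a way that $x$ receives $\la$ with probability at least $|L_\la(z_x)|^2$. The expected number of satisfied constraints is at least $|P(z)|/b^{2a}$. So if no assignment satisfies more than $\sigma T$ constraints, then $|P|\le\sigma Tb^{2a}$ on the polydisc.

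For the matrix of Lemma \ref{formula} we therefore have
\[
\mu\ge bT^{1/(2a)}\qquad\text{or}\qquad\mu\le\sigma^{1/(2a)}bT^{1/(2a)}
\]
in the two cases. Assertion (1) follows from Theorem \ref{pcp}(1) with $\sigma<\al^{-4}$, since each variable then occurs in $P$ a bounded number of times. Assertion (2) follows from Theorem \ref{pcp}(2) with $\gamma>1-\ep$, since $N$ is polynomial in the size of the system.
\end{proof}

\section{Random sampling is optimal} \label{optimal}
\begin{theorem} \label{main}
Assume {\rm(ETH)}, and consider scalar structures and matrices with entries $0,\pm1$.
\begin{enumerate}
\item Let $0<\ep\le1$. Let $\al(n)$ be a positive integer, computable in time polynomial in $n$, and suppose that for large $n$ it is non-decreasing and at most $\sqrt n/(\log n)^{1+\ep}$. Then no randomised algorithm approximates $\mu$ within a factor $\al(n)$ in time
\[
N^{O(1)}\exp\left(\frac{n}{\al(n)^2(\log n)^{1+\ep}}\right).
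\]
\item No randomised polynomial-time algorithm approximates $\mu$ within a factor $N^{o(1)}$.
\end{enumerate}
\end{theorem}
The method of Section \ref{np} cannot give this result. It loses a power through the degree $2a$, and it spends a separate vector of variables on each of a large number of unknowns. We shall instead cut an encoded truth assignment into very few, very long pieces. The price is a matrix of subexponential order, which (ETH) allows us to pay.

The algebra in the proof is that of Merlin--Arthur protocols based on low-degree extensions, as in \cite{AW,ARW,ligero}. The use of hashing to single out a member of a short list is related to \cite{MV}, and subexponential reductions were used in a similar spirit in \cite{AIM}. What is required here is a protocol that rejects at nearly every position even when each position offers a long list of values, together with its realisation as the supremum of a polynomial.

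We begin with a code for the pieces, which shows where the square root comes from.
\begin{lemma} \label{code}
Let $p\ge2$, $|\Lambda|\le2^p$ and $\eta=5\sqrt{p/b}$. Choose the vectors $c_\la\in\{\pm1\}^b$, $\la\in\Lambda$, independently and uniformly. With probability at least $\frac9{10}$, for every $w\in\overline\D^b$ there are fewer than $b$ letters $\la$ such that $|L_\la(w)|>\eta$.
\end{lemma}
\begin{proof}
Suppose that $|L_\la(w)|>\eta$ for all $\la$ in a set $\Lambda'$ of cardinality $b$. Then
\[
\sum_{\la\in\Lambda'}|L_\la(y)|>b\eta/2
\]
when $y$ is either the real or the imaginary part of $w$. By convexity the same holds for some $y\in\{\pm1\}^b$. Hence, for suitable signs $\theta_\la$,
\[
\sum_{\la\in\Lambda'}\sum_{j=1}^b\theta_\la y_j(c_\la)_j>b^2\eta/2.
\]
For fixed $\Lambda',y$ and $\theta$, the left hand side is a sum of $b^2$ independent random signs. By Hoeffding's inequality the event has probability at most $e^{-b^2\eta^2/8}=e^{-25pb/8}$. There are at most $2^{pb}4^b\le4^{pb}$ choices of $\Lambda',y$ and $\theta$, and $4^{pb}e^{-25pb/8}<\frac1{10}$.
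\end{proof}

Next we put satisfiability into algebraic form. Let $\ph$ be a formula with $m$ clauses, each of three literals. Fix positive integers $s\le m$ and $b$, and a power $q$ of $2$ with $q\ge3s+2$. Let $\F$ be the field with $q$ elements, and let $a_1,\dots,a_s$ be distinct points of $\F$. By repeating clauses we may suppose that there are $s\ell$ of them, where $\ell=\lceil m/s\rceil$.

Introduce an unknown in $\F$ for each occurrence of a literal. We require that the product of the three unknowns of each clause be $0$, and that the unknowns of any two complementary occurrences have sum $1$. These equations are solvable if and only if $\ph$ is satisfiable. Indeed, a satisfying assignment gives a solution with $0$ for true and $1$ for false. Conversely, in any solution the occurrences with value $0$ meet every clause and include no complementary pair.

Divide the clauses into $s$ groups of $\ell$, and let $\Lambda=\F^{3\ell}$. The equations take the form
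\begin{equation} \label{system}
Q(u_g)=0\quad(1\le g\le s),\qquad\sum_{g=1}^sA_gu_g=e,
\end{equation}
for unknowns $u_1,\dots,u_s\in\Lambda$. Here $Q:\F^{3\ell}\to\F^\ell$ multiplies the coordinates in consecutive triples, the $A_g$ are linear maps and $e$ is a constant vector. By appending zeros we regard $e$ and all the vectors $\la$, $Q(\la)$, $A_g\la$ as elements of $\F^J$, where $J=(3s\ell)^2$.

Let $\K$ be the smallest extension field of $\F$ such that
\begin{equation} \label{sizeK}
|\K|\ge qJ(qb)^{3s+1}.
\end{equation}
For $\xi\in\K$ define the $\F$-linear map $h_\xi:\F^J\to\K$ by
\[
h_\xi(v)=\sum_{i=1}^Jv_i\xi^{i-1}.
\]
If $v\ne0$ then $h_\xi(v)=0$ for fewer than $J$ values of $\xi$. We apply $h_\xi$ to polynomials with coefficients in $\F^J$ coefficientwise; this commutes with evaluation at points of $\F$.

A \emph{certificate for $\xi$} is a tuple $f=(f_*,f_0,f_1,\dots,f_s)$ of polynomials in one variable over $\K$, each of degree at most $3s$, such that
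\begin{equation} \label{cert}
\deg f_*<s,\qquad f_0(a_g)=0\quad(1\le g\le s),\qquad\sum_{g=1}^sf_g(a_g)=h_\xi(e).
\end{equation}
We say that $\la\in\Lambda$ \emph{fits} $f$ at $x\in\F$ if
\[
f_*(x)=h_\xi(\la),\qquad f_0(x)=h_\xi(Q(\la)),\qquad f_g(x)=h_\xi(A_g\la)\quad(1\le g\le s).
\]

\begin{lemma} \label{lists}
\begin{enumerate}
\item If $\ph$ is satisfiable then there are letters $\la_x$, $x\in\F$, with the following property. Every $\xi\in\K$ has a certificate $f$ such that $\la_x$ fits $f$ at $x$ for all $x\in\F$.
\item Let $\ph$ be unsatisfiable, and for each $x\in\F$ let $\Lambda_x\subset\Lambda$ have at most $b$ elements. Then, for all but at most $|\K|/q$ values of $\xi$, every certificate $f$ for $\xi$ has the following property. There are at most $3s$ points $x$ such that some member of $\Lambda_x$ fits $f$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(u_g)$ solve (\ref{system}), and let $U$ be the $\Lambda$-valued polynomial of degree less than $s$ with $U(a_g)=u_g$ for all $g$. Put $\la_x=U(x)$ and
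\[
f_*=h_\xi(U),\qquad f_0=h_\xi(Q\circ U),\qquad f_g=h_\xi(A_gU).
\]
These polynomials have degree at most $3s$, and (\ref{cert}) follows from (\ref{system}).

(2) By a \emph{selection} we mean a set $Y$ of $3s+1$ points of $\F$, together with a letter $\la_x\in\Lambda_x$ for each $x\in Y$. There are at most $(qb)^{3s+1}$ selections. Given one, let $U$ and $V$ be the vector polynomials of degree at most $3s$ such that
\[
U(x)=\la_x,\qquad V(x)=Q(\la_x)\qquad(x\in Y).
\]
The \emph{defects} of the selection are the following vectors in $\F^J$:
\begin{itemize}
\item the coefficients of $U$ of degree $s$ or more;
\item the vectors $V(a_1),\dots,V(a_s)$;
\item the vector $\sum_gA_gU(a_g)-e$.
\end{itemize}
Suppose that they all vanish. Then $\deg U<s$, so that $Q\circ U$ has degree at most $3s$. It agrees with $V$ on $Y$, and hence equals $V$. The vectors $u_g=U(a_g)$ then solve (\ref{system}), which is impossible. Thus every selection has a non-zero defect, and we choose one for each selection.

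By (\ref{sizeK}), there are at most $|\K|/q$ values of $\xi$ for which $h_\xi$ annihilates one of the chosen defects. Let $\xi$ be any other value and let $f$ be a certificate for $\xi$. If the stated property fails, then there is a selection such that $\la_x$ fits $f$ at $x$ for all $x\in Y$. By the uniqueness of interpolation,
\[
f_*=h_\xi(U),\qquad f_0=h_\xi(V),\qquad f_g=h_\xi(A_gU).
\]
The conditions (\ref{cert}) now say that $h_\xi$ annihilates every defect of this selection, a contradiction.
\end{proof}

We convert this protocol into a polynomial. Random choices become products and existential choices become sums.

\begin{lemma} \label{reduction}
Given $\ph,s,b$ and $q$ as above, there is an integer
\[
p=O\Big(\frac ms\log q+s^3\log(qbm)\Big),\qquad2^p\ge qb,
\]
and a randomised construction, taking time $2^{O(p)}$, of a scalar structure with $qb$ blocks and a matrix $M$ with entries $0,\pm1$, with the following properties. Put $\eta=5\sqrt{p/b}$ and assume that $\eta\le1$.
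\begin{enumerate}
\item If $\ph$ is satisfiable then $\mu(M)\ge b$.
\item If $\ph$ is unsatisfiable then, with probability at least $\frac9{10}$,
\[
\mu(M)\le4b\,\eta^{1-(3s+1)/q}.
\]
\end{enumerate}
The implied constants are absolute.
\end{lemma}
\begin{proof}
Each $\xi$ has at most $|\K|^{(s+2)(3s+1)}$ certificates. Let $p$ be the least even integer such that $2^p$ is at least as large as both this number and $|\Lambda|$. Since $\log|\K|=O(s\log(qbm))$ and $\ell\le2m/s$, the integer $p$ is of the stated size.

Choose the vectors $c_\la$ as in Lemma \ref{code}. Introduce a vector of variables $z_x\in\C^b$ for each $x\in\F$, and define
\begin{equation} \label{defP}
P(z)=\prod_{\xi\in\K}P_\xi(z),\qquad
P_\xi(z)=\sum_f\ \prod_{x\in\F}\ \sum_{\la\text{ fits }f\text{ at }x}\big(bL_\la(z_x)\big)^p,
\end{equation}
where $f$ runs over the certificates for $\xi$. This is a homogeneous formula of degree $d=|\K|qp$. Its size is at most
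\[
|\K|\cdot2^p\cdot q\cdot2^p\cdot pb\le2^{5p},
\]
and it can be written down in time $2^{O(p)}$ by enumeration. Let $M$ be the matrix of Lemma \ref{formula}, so that $\mu(M)=\max|P|^{1/d}$.

Suppose that $\ph$ is satisfiable. Take $z_x=c_{\la_x}$, with $\la_x$ as in Lemma \ref{lists}(1). This point is real and $p$ is even, so every term in (\ref{defP}) is non-negative. For each $\xi$, the certificate given by that lemma contributes at least $b^{pq}$ to $P_\xi(z)$. Hence $P(z)\ge b^d$, which proves (1).

Suppose that $\ph$ is unsatisfiable and that the conclusion of Lemma \ref{code} holds. Let $z$ be any point of the closed polydisc, and put
\[
\Lambda_x=\{\la:|L_\la(z_x)|>\eta\}.
\]
Each $\Lambda_x$ has fewer than $b$ elements. The innermost sum in (\ref{defP}) always has modulus at most $(2b)^p$. It has modulus at most $(2b\eta)^p$ if no member of $\Lambda_x$ fits $f$ at $x$. There are at most $2^p$ certificates, and so
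\[
|P_\xi(z)|\le2^p(2b)^{pq}\le(4b)^{pq}
\]
for every $\xi$. By Lemma \ref{lists}(2), for all but at most $|\K|/q$ values of $\xi$ we have the stronger inequality
\[
|P_\xi(z)|\le(4b)^{pq}\eta^{p(q-3s)}.
\]
On multiplying over $\xi$ and taking the $d$th root we obtain
\[
|P(z)|^{1/d}\le4b\,\eta^{(1-3s/q)(1-1/q)}\le4b\,\eta^{1-(3s+1)/q}.
\]
As $z$ was arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose that there is such an algorithm, and let $\ph$ have $m$ clauses, where $m$ is large. Put
\[
\psi(n)=\frac{n}{\al(n)^2(\log n)^{1+\ep/2}}.
\]
For all $n$ beyond some $n_0$ we have $\psi(n)\ge(\log n)^{1+3\ep/2}$ and $\psi(n)\le2\psi(n-1)$. Let $n$ be the least integer beyond $n_0$ with $\psi(n)\ge m$. Then
\begin{equation} \label{mn}
m\le\psi(n)\le2m,\qquad m\le n,\qquad(\log n)^{1+3\ep/2}\le2m.
\end{equation}
In particular $n=2^{o(m)}$, so that $n$ can be found by search in time $2^{o(m)}$.

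Apply Lemma \ref{reduction} with $s=\lceil(\log n)^{\ep/4}\rceil$, with $q$ the least power of $2$ such that $q\ge(3s+1)\log_2n$, and with $b=\lfloor n/q\rfloor$. Add zero blocks of size $1$ so that there are exactly $n$ blocks. By (\ref{mn}), $s^4\log n=O(m)$, and therefore
\[
p=O\Big(\frac{m\log\log n}{s}\Big)=o(m).
\]
Moreover
\[
\eta^2=O\Big(\frac{pq}n\Big)=O\Big(\frac{m\log n\,\log\log n}{n}\Big)
=O\Big(\frac{\log\log n}{\al(n)^2(\log n)^{\ep/2}}\Big).
\]
Hence $6\eta\al(n)<1$ for large $m$. Since $\eta\ge n^{-1/2}$, the choice of $q$ gives $\eta^{-(3s+1)/q}\le\sqrt2$.

Thus $\mu(M)\ge b$ if $\ph$ is satisfiable. If it is not, then with probability at least $\frac9{10}$,
\[
\mu(M)\le6\eta b<b/\al(n).
\]
Comparison of the output of the algorithm with $b$ therefore decides the satisfiability of $\ph$, correctly with probability at least $\frac35$. Repetition reduces the error. The time taken is
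\[
2^{O(p)}\exp\big(\psi(n)(\log n)^{-\ep/2}\big)=2^{o(m)},
\]
contrary to (ETH).

(2) Suppose that an algorithm with factor $N^{o(1)}$ runs in time $N^B$. Fix $s\ge2$. Let $q$ be the least power of $2$ with $q\ge6s+2$, and let $b=2^{\lceil m/s^4\rceil}$. For $m$ large in terms of $s$ we have $p=O((m/s)\log s)$, with an absolute constant. The ratio of the two bounds in Lemma \ref{reduction} is at least
\[
\tfrac14\eta^{-1/2}\ge2^{m/(5s^4)},
\]
whereas $N^{o(1)}=2^{o(m)}$. So the algorithm decides satisfiability in time $2^{O((B+1)(m/s)\log s)}$. For sufficiently large $s$ this contradicts (ETH).
\end{proof}

On combining Theorems \ref{alg} and \ref{main} we obtain the answers to the second and third questions of the introduction.
\begin{corollary}
Assume {\rm(ETH)}.
\begin{enumerate}
\item The infimum of the exponents $\theta$ such that $\mu$ can be approximated within a factor $O(n^\theta)$ in randomised polynomial time is $\frac12$. This holds both for scalar structures and for arbitrary structures.
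\item Let $0<\theta<\frac12$. For scalar structures, the infimum of the exponents $\kappa$ such that $\mu$ can be approximated within a factor $O(n^\theta)$, in randomised time $\exp(n^\kappa)$ times a polynomial in the length of the input, is $1-2\theta$.
\end{enumerate}
\end{corollary}

\section{Concluding remarks} \label{conclud}
The problem of $\mu$-synthesis asks for an analytic matrix function $F$ on $\D$ that satisfies interpolation conditions and makes $\sup_\D\mu(F)$ as small as possible. In \cite{young} a Schwarz lemma for the tetrablock gave an explicit solvability criterion for conditions on $F(0)$ and $F'(0)$, in the case of two scalar blocks of size $1$. Our results limit what can be hoped for from such criteria for general structures.

Take the simplest conditions, $F(0)=0$ and $F'(0)=M$. For each $\Delta\in\bD$ the function $\log\rho(F(\zeta)\Delta/\zeta)$ is subharmonic, and so $\sup_\D\mu(F)\ge\mu(M)$. Equality holds for $F(\zeta)=\zeta M$. The optimal cost is therefore $\mu(M)$, and Theorems \ref{nphard} and \ref{main} apply to it unchanged. Under (ETH), any criterion that can be checked in polynomial time must sometimes misjudge this cost by a factor of nearly $\sqrt n$. The same is true of any upper bound for $\mu$ that is computable in polynomial time, whether it comes from scalings, from multipliers or from a fixed level of a semidefinite hierarchy.

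Two questions are left open. First, in the instances that give the factor $\sqrt n/(\log n)^{1+\ep}$, the order $N$ of the matrix is quasi-polynomial in the number $n$ of blocks. In terms of $N$ we have excluded the factor $N^{o(1)}$, but not a fixed power $N^c$. By the proof of Theorem \ref{nphard}, a fixed power would follow from a version of Theorem \ref{pcp} with constant arity and polynomially small $\sigma$.

Secondly, our lower bounds depend on repeated blocks. If every $r_j$ is $1$, which is the direct generalisation of the tetrablock, then our arguments give no unbounded factor. Theorem \ref{alg} still applies, but we do not know whether a constant factor is attainable in that case.

\end{document}
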